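\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\highlight}[1]{\smallskip\noindent{\bfseries\itshape #1}}

\title{Touching Simplices and Optimal Polyhedral\\
Representation of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many convex polytopes in $\R^d$, each with at most $k$ facets, can
touch pairwise along their facets. Perles proved in 1984 that there are at most
$2^k$. We show that the maximum is $2^k-\Theta(2^d)$, with absolute constants,
for all $k>d\ge3$. For simplices, where the conjectured maximum is $2^d$, we
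prove an upper bound of $\frac{59}{32}\,2^d$. Earlier work showed only that the
gap below Perles' bound $2^{d+1}$ tends to infinity; we show that it is a
constant fraction of that bound. The proof combines the Graham--Pollak theorem
with a bound on the number of variables of a Boolean function that is rarely zero.

\medskip\noindent
\textbf{Keywords:} Contact graphs, touching simplices, neighborly families,
Boolean functions
\end{abstract}

\section{Introduction}

A contact representation assigns a region to each vertex of a graph, so that two
regions share part of a side exactly when their vertices are adjacent. A basic
measure of such a representation is the number of sides per region. In the
plane, Duncan {\em et al.}~\cite{DGHKK} found the optimal value: convex hexagons
represent every planar graph, and pentagons do not.

From dimension three on, planarity is no longer an obstacle.
Tietze~\cite{Tietze} and Besicovitch~\cite{Bes} showed that any number of convex
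polytopes can touch pairwise along facets. Their polytopes acquire more facets
as the family grows, which raises the same question of complexity. How many
facets does the complete graph require? If only the simplest polytopes are
allowed, how large a complete graph can be represented?

The second question is the {\em touching simplices problem}. Four triangles can
touch pairwise in the plane, and Bagemihl~\cite{Bag} conjectured in 1956 that
the maximum for tetrahedra is eight. The general conjecture is that the maximum
in $\R^d$ is $2^d$. It is the subject of a chapter of Aigner and
Ziegler~\cite{AZ}, and to our knowledge it is open for every $d\ge4$.

\subsection{Our Contribution}

A family of convex $d$-polytopes in $\R^d$ is {\em neighborly} if every two
members have a $(d-1)$-dimensional intersection. Let $M(d,k)$ be the largest
size of a neighborly family whose members have at most $k$ facets.
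Perles~\cite{Perles} proved that $M(d,k)\le2^k$. Our main result determines the
gap in this inequality up to a constant factor, in every dimension and for every
number of facets.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $k>d\ge3$,
\[
2^k-2^d\;\le\; M(d,k)\;\le\;2^k-c\,2^d .
\]
\end{theorem}

For simplices we obtain an explicit constant.

\begin{theorem}\label{thm:simplex}
For $d\ge3$, every neighborly family of $d$-simplices in $\R^d$ has fewer than
$\frac{59}{32}\,2^d$ members.
\end{theorem}

Thus Perles' bound is not asymptotically tight for simplices, although in fixed
dimension it is tight up to an additive constant. We do not prove the touching
simplices conjecture itself. The two theorems have the following immediate
consequences for contact representations. All logarithms are to base two.

\begin{corollary}
To represent $K_n$ by touching convex polytopes in $\R^3$, at least
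$\lceil\log(n+1)\rceil$ facets are necessary for some polytope, and
$\lceil\log(n+8)\rceil$ facets per polytope are sufficient. If $d\ge3$ and
$\frac{59}{32}2^d\le n\le2^{d+1}$, then the least dimension in which $K_n$ can
be represented by touching simplices is exactly $d+1$.
\end{corollary}

We prove the upper bounds on $M(d,k)$ in Section~\ref{sec:lower} and give the
construction in Section~\ref{sec:construction}.

\subsection{Related Work}

Gansner {\em et al.}~\cite{GHK} study the graphs that can be represented by
touching triangles in the plane. Evans {\em et al.}~\cite{Evans} and Arseneva
{\em et al.}~\cite{Ars} consider flat polygons in $\R^3$ that meet at corners
and along sides, respectively. Our regions are full-dimensional.

For tetrahedra, Baston~\cite{Baston} proved that $M(3,4)\le9$, and
Zaks~\cite{Zaks91} showed with a computer search that $M(3,4)=8$. In general
dimension, Zaks~\cite{Zaks81} constructed $2^d$ pairwise touching simplices.
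Perles' upper bound was improved to $2^{d+1}-2$ by Kisielewicz and
Przes{\l}awski~\cite{KP}, and Kisielewicz~\cite{Kis} then proved that
$2^{d+1}-M(d,d+1)\to\infty$. These are the strongest upper bounds for general
$d$ that we know of. They leave open the possibility that
$M(d,d+1)=(1-o(1))\,2^{d+1}$, which Theorem~\ref{thm:simplex} excludes.

Polytopes with more facets were studied by Zaks~\cite{Zaks79} and
Simon~\cite{Simon}. The lower bound in Theorem~\ref{thm:main} extends that
of~\cite{Zaks81}, which is the case $k=d+1$. We claim no priority for this
construction. The new results are the upper bounds.

Several of our tools come from earlier work. The encoding of polytopes by words
goes back to Baston and Perles, the use of the Graham--Pollak theorem~\cite{GP}
in this setting to Zaks, and twin pairs are central to~\cite{KP,Kis}. Nisan and
Szegedy~\cite{NS} showed that a Boolean function of degree $k$ depends on at most
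$k2^{k-1}$ variables. Chiarelli, Hatami and Saks~\cite{CHS} improved this to
$O(2^k)$. We use their weight function and their method of fixing variables to
lower the degree. What we add is the connection between these two subjects, and
bounds on the weight that tend to zero with the fraction of zeros of the
function.

\subsection{Preliminaries}

\highlight{Codes:}
A {\em word} is an element $A\in\{+1,-1,*\}^n$. Its {\em support} is the set of
coordinates $v$ with $A_v\ne*$, and its {\em length} $|A|$ is the size of the
support. The word {\em covers} the points of the cube $\{\pm1\}^n$ that agree
with it on its support. Two words {\em clash} at $v$ if they have opposite signs
there. A {\em code} is a set of words any two of which clash at exactly one
coordinate.

The words of a code $\C$ cover disjoint sets. Hence the indicator function of
the covered points and the fraction of uncovered points are
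\begin{equation}\label{eq:f}
f_\C(x)=\sum_{A\in\C}\ \prod_{v:\,A_v\neq *}\frac{1+A_vx_v}{2},
\qquad
\eps(\C)=1-\sum_{A\in\C}2^{-|A|}.
\end{equation}

\highlight{From Polytopes to Codes:}
Given a neighborly family, list the hyperplanes $H_1,\dots,H_n$ spanned by its
facets, and choose a positive side for each. Every word now describes an
intersection of closed half-spaces. Call the word {\em bounded} if this
intersection is a $d$-polytope. A bounded word has length at least $d+1$. Each
member of the family is described by the word that records its facets.

\begin{observation}\label{obs:code}
The words of a neighborly family form a code $\C$ with $\eps(\C)>0$.
\end{observation}

\begin{proof}
Two members have disjoint interiors, so some hyperplane separates them. It
contains their intersection and hence a facet of each, which gives a clash.
Every hyperplane at which they clash contains their $(d-1)$-dimensional
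intersection, so there is only one. Finally, a point of $\R^d$ that lies in no
member and on no $H_v$ has an uncovered sign vector.
\end{proof}

\highlight{Twins:}
Two words of a code are {\em twins} if they have the same support. They then
differ at a single coordinate $v$. To {\em merge} them is to replace them by the
word that has $*$ at $v$ and agrees with both elsewhere.

\begin{observation}\label{obs:merge}
Merging twins produces a code with the same function $f_\C$. If both twins are
bounded, so is the merged word.
\end{observation}

\begin{proof}
Suppose a third word clashes with the merged word at $t$ coordinates. If it had
a sign at $v$, it would clash $t$ times with one twin and $t+1$ times with the
other. So it has $*$ at $v$, and $t=1$. The merged word covers the union of the
two sets covered by the twins, and it describes the union of their polyhedra.
\end{proof}

Repeated merging makes any code {\em twin-free} without increasing its maximum
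length.

\highlight{Weights:}
We identify a function $f:\{\pm1\}^n\to\{0,1\}$ with its multilinear polynomial,
and write $\partial_vf$ for its partial derivative in $x_v$. If
$\partial_vf\ne0$, let $\deg_vf=1+\deg\partial_vf$ and
$w_v(f)=2^{-\deg_vf}$. Otherwise let $w_v(f)=0$. The {\em weight} of a code is
\[
W(\C)=\sum_v w_v(f_\C).
\]
We write $x^v$ for the point $x$ with coordinate $v$ flipped. The next lemma is
from~\cite{NS,CHS}; we include its short proof.

\begin{lemma}\label{lem:weights}
Let $f:\{\pm1\}^n\to\{0,1\}$.
\begin{enumerate}
\item[(a)] The fraction of points $y$ with $f(y)=0$ and $f(y^v)=1$ is at least
$w_v(f)$.
\item[(b)] If $f'$ is obtained by giving independent random signs to a set of
coordinates not containing $v$, then $\E\,w_v(f')\ge w_v(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\partial_vf\neq0$. A nonzero multilinear polynomial of
degree $m$ is nonzero on at least a fraction $2^{-m}$ of the cube. Applied to
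$\partial_vf$, this shows that $f(y)\ne f(y^v)$ for at least a fraction
$2w_v(f)$ of the points. Half of these have $f(y)=0$, which proves (a).

For (b) it suffices to fix one coordinate $u$. Write $\partial_vf=p+x_uq$, where
$p$ and $q$ do not involve $x_u$. The two restrictions $p\pm q$ have degree at
most $\deg\partial_vf$. If both are nonzero, then $w_v$ does not decrease in
either case. If one is zero, then $\partial_vf=(x_u\pm1)q$ and the other is
$\pm2q$. Its degree is smaller by one, so $w_v$ doubles with probability $1/2$.
\end{proof}

\section{Lower Bound on the Number of Facets}\label{sec:lower}

In this section we show that a large neighborly family leaves many points of the
cube uncovered. A twin-free code with many words has large weight, while a code
with few uncovered points has small weight. We first compare these two facts for
simplices, and then sharpen the second one to handle any number of facets.

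\subsection{Counting Coordinates}

The Graham--Pollak theorem~\cite{GP} states that the edges of $K_N$ cannot be
partitioned into fewer than $N-1$ complete bipartite graphs.

\begin{lemma}\label{lem:gp}
Let $\C$ be a twin-free code with $N$ words, each of length at most $k$. If $v$
lies in the support of some word, then $\deg_vf_\C$ is the largest length of
such a word. Moreover, $W(\C)\ge(N-1)2^{-k}$.
\end{lemma}

\begin{proof}
Let $A$ be a longest word whose support contains $v$, and let $S$ be that
support. By~\eqref{eq:f}, $\deg_vf_\C\le|A|$. A word contributes to the monomial
$\prod_{u\in S}x_u$ only if its support contains $S$. By the choice of $A$ its
support then equals $S$, so the word is $A$. This monomial therefore does not
cancel, and $\deg_vf_\C=|A|$.

The pairs of words that clash at a given coordinate form a complete bipartite
graph, and these graphs partition $K_N$. So at least $N-1$ coordinates are used.
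Each has weight at least $2^{-k}$.
\end{proof}

For an uncovered point $y$, let $V(y)$ be the set of coordinates $v$ for which
$y^v$ is covered. By Lemma~\ref{lem:weights}(a),
\begin{equation}\label{eq:sens}
W(\C)\;\le\;2^{-n}\sum_{y\text{ uncovered}}|V(y)| .
\end{equation}
For $v\in V(y)$, let $A^{(v)}$ be the word that covers $y^v$. It disagrees with
$y$ at $v$ and nowhere else on its support.

\begin{lemma}\label{lem:tournament}
Let $\C$ be a code with words of length at most $J$, where $J\ge1$, and let $y$
be uncovered.
\begin{enumerate}
\item[(a)] We have $|V(y)|\le2J-1$. Consequently $W(\C)\le(2J-1)\,\eps(\C)$.
\item[(b)] Any $m\ge1$ coordinates of $V(y)$ lie in the union of the supports of
at most $1+\log m$ of the words $A^{(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $u,v\in V(y)$, the words $A^{(u)}$ and $A^{(v)}$ are distinct and
can clash only at $u$ or at $v$. So $u$ is in the support of $A^{(v)}$, or $v$
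is in the support of $A^{(u)}$. By averaging, among any $m$ coordinates of
$V(y)$ there is a $v$ such that the support of $A^{(v)}$ contains $v$ and at
least $(m-1)/2$ of the others. This gives $(m+1)/2\le J$, and (a) follows
with~\eqref{eq:sens}. Removing the coordinates in this support leaves at most
$(m-1)/2$ of them, and repeating the step proves (b).
\end{proof}

Lemma~\ref{lem:tournament}(a) is useful only for short words. The next lemma
shortens all words at a small cost.

\begin{lemma}\label{lem:peel}
Let $\C$ be a twin-free code whose longest word has length $k\ge1$. There is a
random code $\C'$, with words of length at most $k-1$, such that
\[
\E\,\eps(\C')=\eps(\C)
\qquad\text{and}\qquad
W(\C)\le k2^{-k}+\E\,W(\C').
\]
\end{lemma}

\begin{proof}
Let $S$ be the support of a word of length $k$, and give the coordinates in $S$
independent random signs. Keep the words that are consistent with these signs,
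and delete the coordinates in $S$. Two surviving words do not clash in $S$, so
the result is a code $\C'$. Its function is the corresponding restriction of
$f_\C$, and hence $\E\,\eps(\C')=\eps(\C)$.

The support of every word meets $S$, because the chosen word clashes with all
the others. So every surviving word has become shorter. By Lemma~\ref{lem:gp},
the coordinates in $S$ contribute exactly $k2^{-k}$ to $W(\C)$. By
Lemma~\ref{lem:weights}(b), the remaining coordinates contribute at most
$\E\,W(\C')$.
\end{proof}

\subsection{Simplices Lose a Constant Fraction}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
We claim that every code with words of length at most $k$, where $k\ge4$,
satisfies
\begin{equation}\label{eq:linear}
W(\C)\;\le\;7\,\eps(\C)+\sum_{j=5}^kj2^{-j}
\;=\;7\,\eps(\C)+\frac38-(k+2)2^{-k}.
\end{equation}
For $k=4$ this is Lemma~\ref{lem:tournament}(a). For $k>4$, merge twins until
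none remain; this changes neither $W$ nor $\eps$. If no word of length $k$ is
left, the induction hypothesis applies directly. Otherwise apply it to the code
$\C'$ of Lemma~\ref{lem:peel} and take expectations.

Now let $\C$ be the code of a neighborly family of $N$ simplices, and put
$k=d+1$. This code is twin-free, since merging would produce a bounded word of
length $d$. Also $\eps(\C)=1-N2^{-k}$. Lemma~\ref{lem:gp} and~\eqref{eq:linear}
give
\[
N-1\;\le\;7(2^k-N)+\tfrac38\,2^k-(k+2).
\]
Thus $8N<\frac{59}{8}2^k$, that is, $N<\frac{59}{32}2^d$.
\end{proof}

\subsection{More Facets Do Not Close the Gap}

When $k-d$ is large, the uncovered fraction that we aim for is only about
$2^{d-k}$. In that range we need a bound on the weight with the correct leading
constant, and the factor $2$ in Lemma~\ref{lem:tournament}(a) is too large.
Part (b) of that lemma allows us to remove it.

\begin{lemma}\label{lem:sharp}
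There is an absolute constant $C_1$ such that every code with
$\eps=\eps(\C)>0$ satisfies
\[
W(\C)\le\eps\bigl(L+C_1\sqrt{L+1}\bigr),
\qquad\text{where } L=\log(1/\eps).
\]
\end{lemma}

\begin{proof}
We first treat a twin-free code whose longest word has length $J\ge1$ and for
which $0<\eps\le J^32^{-J}$. By~\eqref{eq:f}, $\eps$ is a multiple of $2^{-J}$,
so $\eps\ge2^{-J}$. By Lemmas~\ref{lem:gp} and~\ref{lem:tournament}(a), the
number of words is at most $1+(2J-1)J^3\le2J^4$. Put
\[
t=\lfloor2+\log J\rfloor,
\qquad
m=J+\bigl\lceil t\log(2J^5)+\log J\bigr\rceil .
\]

Call an uncovered point $y$ {\em crowded} if $|V(y)|\ge m$. If such a point
exists, then $m\le2J-1$. By Lemma~\ref{lem:tournament}(b) there are then $t$
words, repetitions allowed, whose supports together contain at least $m$
coordinates, and each of which disagrees with $y$ at exactly one coordinate of
its support. There are at most $(2J^5)^t$ ways to choose these words and their
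disagreeing coordinates. Each choice determines $y$ on at least $m$ coordinates.
The fraction of crowded points in the cube is therefore at most
\[
(2J^5)^t\,2^{-m}\le2^{-J}/J\le\eps/J .
\]
By~\eqref{eq:sens}, $W(\C)\le m\eps+(2J-1)\eps/J\le(m+2)\eps$.

The assumption on $\eps$ says that $J\le L+3\log J$. In particular $J=O(L+1)$,
and $m+2\le L+O(\log^2(2J))$. Hence, for some absolute constant $C_0>0$,
\begin{equation}\label{eq:stop}
W(\C)\le\eps\,\psi(L),
\qquad\text{where }\psi(L)=L+C_0\sqrt{L+1}.
\end{equation}

We now prove by induction on $k$ that every code with words of length at most
$k$ satisfies
\begin{equation}\label{eq:ind}
W(\C)\le\eps\Bigl(\psi(L)+\sum_{j=1}^kj^{-2}\Bigr).
\end{equation}
The right side is read as zero when $\eps=0$. If $k=0$ or $\eps=0$, then $f_\C$
is constant and $W(\C)=0$. Otherwise we merge twins, and by induction we may
assume that a word of length $k$ remains. If $\eps\le k^32^{-k}$, we are done
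by~\eqref{eq:stop}.

In the remaining case $k2^{-k}<\eps/k^2$. Take $\C'$ from Lemma~\ref{lem:peel},
and write $\eps'=\eps(\C')$ and $L'=\log(1/\eps')$. Since $\E\,\eps'=\eps$, the
induction hypothesis gives~\eqref{eq:ind} once we know that
\[
\E[\eps'\psi(L')]\le\eps\,\psi(L).
\]
To see this, multiply the probability of each outcome by $\eps'/\eps$. This
defines a probability distribution on the outcomes with $\eps'>0$, under which
$1/\eps'$ has mean at most $1/\eps$. By Jensen's inequality, $L'$ has mean at
most $L$. As $\psi$ is concave and increasing, $\psi(L')$ has mean at most
$\psi(L)$, which is the required inequality.

The lemma follows from~\eqref{eq:ind} with $C_1=C_0+2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take the code of a neighborly family of $N$ polytopes with at most $k$ facets.
Merge twins until none remain, and call the result $\C$. By
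Observations~\ref{obs:code} and~\ref{obs:merge}, all words of $\C$ have length
between $d+1$ and $k$, and
\[
0<\eps(\C)\le1-N2^{-k}.
\]

We apply Lemma~\ref{lem:sharp} at every length. For $r\ge0$, let $\C_r$ be the
twin-free code formed by the words of $\C$ of length at most $d+r$. Put
\[
a_r=2^r\eps(\C_r)>0,\qquad
s_r=a_0+\dots+a_r,\qquad
L_r=\log\frac1{\eps(\C_r)}=r-\log a_r .
\]
Since $\C_0$ is empty, $a_0=1$. Since $2^k-N\ge2^k\eps(\C)=2^da_{k-d}$, it
suffices to bound $a_r$ from below by an absolute constant.

Let $r\ge1$. By~\eqref{eq:f}, the number of words of length exactly $d+r$ is
$2^d(2a_{r-1}-a_r)$. Summing over the lengths gives
$|\C_r|=2^d(1+s_{r-1}-a_r)$. Lemmas~\ref{lem:gp} and~\ref{lem:sharp} now yield
\[
2^d(s_{r-1}-a_r)\;\le\;|\C_r|-1\;\le\;2^{d+r}W(\C_r)
\;\le\;2^da_r\bigl(L_r+C_1\sqrt{L_r+1}\bigr),
\]
and therefore
\begin{equation}\label{eq:rec}
s_{r-1}\le a_r\bigl(1+L_r+C_1\sqrt{L_r+1}\bigr).
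\end{equation}

As $s_{r-1}\ge1$, this implies $2^{L_r-r}=1/a_r\le(1+C_1)(L_r+1)$, and so
$L_r\le r+O(\log(r+1))$. Substituting in~\eqref{eq:rec}, we find an absolute
constant $C_2>0$ such that
\begin{equation}\label{eq:rec2}
a_r\ge\frac{s_{r-1}}{r+C_2\sqrt r}\qquad(r\ge1).
\end{equation}
It follows that
\[
\frac{s_r}{s_{r-1}}\;\ge\;1+\frac1{r+C_2\sqrt r}
\;\ge\;\Bigl(1+\frac1r\Bigr)\exp\bigl(-C_2r^{-3/2}\bigr).
\]
Since $\sum_{r\ge1}r^{-3/2}<3$, multiplying these inequalities gives
$s_{r-1}\ge re^{-3C_2}$. By~\eqref{eq:rec2}, $a_r\ge e^{-3C_2}/(1+C_2)$, and we
take this number as $c$.
\end{proof}

\section{Touching Polytopes Representation}\label{sec:construction}

In this section we construct $2^k-2^d$ pairwise touching polytopes with at most
$k$ facets, for all $k>d\ge3$.

\subsection{Construction Overview}

We cut $\R^d$ by a hyperplane, cut each of the two parts by a further
hyperplane, and continue for $k$ rounds. All the hyperplanes are nearly
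horizontal, so the $2^k$ regions form a stack of thin plates. Each round has a
designated point on the rim of the stack. Near that point, the plates above a
cut of that round meet it in nearly parallel strips. The plates below meet it in
strips of a second direction. Every strip of the first kind crosses every strip
of the second, and these crossings are the contacts. Finally, we discard $2^d$
regions that may be unbounded.

\subsection{Region Creation}

Write points of $\R^d$ as $(y,t)$ with $y\in\R^{d-1}$. Choose distinct unit
vectors $p_1,\dots,p_{k-1}\in\R^{d-1}$ such that $p_1,\dots,p_d$ are the
vertices of a regular simplex centered at the origin. For each $i$, choose a
unit vector $z_i$ orthogonal to $p_i$. Both choices are possible because
$d\ge3$. For $s=\pm1$ define
\[
g_i^s(y)=1-\langle p_i+s\eta z_i,\,y\rangle\quad(i<k),
\qquad g_k^s(y)=1 .
\]
For $i<k$, the functions $g_i^{+1}$ and $g_i^{-1}$ vanish at $p_i$ and have
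linearly independent gradients. We fix $\eta>0$ so small that the following two
conditions hold; both hold with room to spare at $\eta=0$.
\begin{enumerate}
\item[(i)] $g_j^s(p_i)>0$ for all $s$ and all $j\ne i$.
\item[(ii)] There is a $\gamma>0$ such that, for all $y$ and all signs
$s_1,\dots,s_d$, some $j\le d$ has $g_j^{s_j}(y)\le1-\gamma\|y\|$.
\end{enumerate}

Let $\delta>0$ be small. The $O$-notation below refers to $\delta\to0$, with
all other data fixed. For $\sigma\in\{\pm1\}^k$ and $0\le j\le k$, put
\[
F_{\sigma,j}(y)=\sum_{i=1}^j\sigma_i\,\delta^i\,g_i^{\sigma_i}(y).
\]
This function depends only on $\sigma_1,\dots,\sigma_j$. The region of $\sigma$
is
\[
P_\sigma=\bigl\{(y,t):\ \sigma_j\bigl(t-F_{\sigma,j-1}(y)\bigr)\ge0
\ \text{ for } j=1,\dots,k\bigr\}.
\]
It is convex and has at most $k$ facets. We will use the estimate
\begin{equation}\label{eq:lead}
\sigma_j\bigl(F_{\sigma,l}(y)-F_{\sigma,j-1}(y)\bigr)
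=\delta^j\Bigl(g_j^{\sigma_j}(y)+O\bigl(\delta(1+\|y\|)\bigr)\Bigr)
\qquad(1\le j\le l\le k).
\end{equation}

\begin{lemma}\label{lem:bounded}
For small $\delta$, the region $P_\sigma$ is bounded whenever
$\sigma_d,\dots,\sigma_k$ are not all equal.
\end{lemma}

\begin{proof}
For each $j\le d$ there is an $l>j$ with $\sigma_l=-\sigma_j$. Adding
inequalities $j$ and $l$ in the definition of $P_\sigma$ gives
$\sigma_j(F_{\sigma,l-1}-F_{\sigma,j-1})\ge0$. By~\eqref{eq:lead},
$g_j^{\sigma_j}(y)\ge-O(\delta(1+\|y\|))$ for every $j\le d$. By (ii), this
bounds $\|y\|$ when $\delta$ is small. Both signs occur in $\sigma$, so $t$ is
bounded from above and from below as well.
\end{proof}

\subsection{Contacts}

\begin{lemma}\label{lem:touch}
For small $\delta$, every region $P_\sigma$ is $d$-dimensional, and any two
regions have a $(d-1)$-dimensional intersection.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ first differ at position $i$, and put
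$F=F_{\sigma,i-1}=F_{\tau,i-1}$. The two regions lie on opposite sides of the
hyperplane $t=F(y)$. It suffices to find a point on this hyperplane at which all
their other defining inequalities are strict.

If $i=k$, take $y=0$ and apply~\eqref{eq:lead} with $l=k-1$.

If $i<k$, consider the two affine equations $F_{\sigma,k}(y)=F(y)$ and
$F_{\tau,k}(y)=F(y)$. After division by $\pm\delta^i$, their coefficients differ
by $O(\delta)$ from those of $g_i^{+1}(y)=0$ and $g_i^{-1}(y)=0$. The latter
equations are independent and are solved by $p_i$. So the former have a solution
$y=p_i+O(\delta)$. Put $t=F(y)$.

For $j<i$, apply~\eqref{eq:lead} with $l=i-1$. For $j>i$, apply it with $l=k$,
using $t=F_{\sigma,k}(y)$. In both cases
\[
\sigma_j\bigl(t-F_{\sigma,j-1}(y)\bigr)
=\delta^j\bigl(g_j^{\sigma_j}(p_i)+O(\delta)\bigr),
\]
which is positive by (i). The same argument applies to $\tau$.
\end{proof}

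Exactly $2^d$ vectors $\sigma$ satisfy $\sigma_d=\dots=\sigma_k$. By
Lemmas~\ref{lem:bounded} and~\ref{lem:touch}, the remaining $2^k-2^d$ regions
form a neighborly family of $d$-polytopes. This completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusion and Future Work}

We showed that the largest neighborly family of $d$-polytopes with at most $k$
facets falls short of Perles' bound by $\Theta(2^d)$. In particular, touching
simplices miss that bound by a constant fraction. It is natural to ask whether
$M(d,k)=2^k-2^d$ for all $k>d\ge3$. The case $k=d+1$ is the touching simplices
conjecture.

Our proof of Theorem~\ref{thm:simplex} uses only the fact that the code is
twin-free, and this fact alone cannot give a bound below $\frac32\,2^d$. The
words $(+,-,*)$, $(*,+,-)$ and $(-,*,+)$ form a twin-free code. Taking two
copies of a twin-free code on disjoint coordinates, and separating them by a new
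coordinate, doubles the number of words and increases their length by one. This
gives twin-free codes with $\frac34\,2^k$ words of length $k$. Is this the
maximum? A proof of the full conjecture would have to use more geometry.

Finally, complete graphs are not the hardest graphs to represent just because
they have the most edges: a representation of another graph must also avoid
prescribed contacts. How many facets are needed to represent every $n$-vertex
graph by touching convex polytopes in $\R^3$?

\end{document}
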